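\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\1}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorems \ref{TVL} and \ref{TPlus}}
\newtheorem*{mainB}{Theorem \ref{T710}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Ising vectors in lattice VOAs]{Classification of Ising vectors in $V_L$ and $V_L^+$\\ for an arbitrary even lattice}
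\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive-definite even lattice, possibly with roots.
We show that, up to inner automorphisms, every Ising vector in $V_L$ or $V_L^+$ comes from a sublattice $\sqrt2A_1$ or $\sqrt2E_8$, and we determine the conjugacy classes in $V_L$.
For lattices without roots we prove an analogue at central charge $7/10$, where five lattices appear.
\end{abstract}
\maketitle

\section*{Introduction}
An Ising vector of a vertex operator algebra (VOA) is a weight $2$ element which generates the simple Virasoro VOA $L(1/2,0)$.
Miyamoto attached an automorphism $\tau_e$ to each Ising vector $e$ (\cite{Mi}), so a list of the Ising vectors of a VOA gives information about its symmetries.

Let $L$ be an even lattice, $V_L$ its lattice VOA, and $V_L^+$ the fixed points of a lift of $-1$.
Sublattices isomorphic to $\sqrt2A_1$ (\cite{DMZ}) or $\sqrt2E_8$ (\cite{DLMN,Gr}) give explicit Ising vectors $e(U,\chi)$; see (\ref{Estd}).
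Lam, Sakuma and Yamauchi conjectured that $V_L^+$ has no others if $L$ has no roots, and they settled the case where $L/\sqrt2$ is even (\cite{LSY}).
The Leech lattice was treated by Lam and Shimakura (\cite{LS}), and the conjecture was proved by Shimakura (\cite{Sh12}).
These proofs depend on the vanishing of the weight $1$ subspace.
This fails for $V_L$, and it fails for $V_L^+$ as soon as $L$ has a root.

Our main result covers both cases.
Here $\Inn(V)$ is the group generated by the $\exp(a_{(0)})$, $a\in V_1$.

\begin{mainA}
Let $L$ be any positive-definite even lattice, and let $V$ be $V_L$ or $V_L^+$.
Every Ising vector in $V$ is conjugate under $\Inn(V)$ to some $e(U,\chi)$, where $U\subset L$ is isomorphic to $\sqrt2A_1$ or $\sqrt2E_8$.
The $\Aut(V_L)$-classes of Ising vectors in $V_L$ correspond bijectively to the $\Aut(L)$-orbits of primitive sublattices of these two types.
\end{mainA}

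If $L$ has no roots, then $\Inn(V_L^+)$ is trivial and we recover the theorem of \cite{Sh12}, without using the earlier classifications.
We also count the Ising vectors in the orbifolds defined by fixed-point-free isometries of such a lattice (Corollary \ref{Ccount}).

The method applies to the other central charges $c_m$ of the unitary series.
For each $m$, finitely many constructions give all simple Virasoro vectors of central charge $c_m$ in all $V_L$ with $L$ rootless (Theorem \ref{Tfin}).
For $c_2=7/10$ we find the lattices involved.

\begin{mainB}
Let $L$ be an even lattice without roots and $e\in V_L$ a simple Virasoro vector of central charge $7/10$.
The smallest sublattice $U$ with $e\in V_U$ is isomorphic to $\sqrt2A_2$, $\sqrt2E_7$, $\sqrt2E_8$, $\Lambda_{12}$ or $\Lambda_{17}$.
All five lattices occur.
\end{mainB}

The last two lattices are defined in Section 1.4.
We do not list the vectors of central charge $7/10$ inside these five VOAs, and for $m\ge2$ we do not treat lattices with roots.

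The idea is to use the weight $1$ subspace instead of the Griess algebra.
If $e_{(1)}$ preserves a Cartan subalgebra of $(V_L)_1$, then its trace there is the central charge of $e$ (Lemma \ref{Lkey}).
For an Ising vector the nonzero eigenvalues are $1/2$ and $1/16$, so $e$ lives on a sublattice of rank $1$ or $8$.
Miyamoto's involutions provide such a Cartan subalgebra, and the conjugacy theorem of Kostant and Rallis (\cite{KR}) lets us stay inside $V_L^+$.

Some ingredients have precedents.
Coefficient equations like (\ref{Equad}) are familiar from the physics literature on vertex operator realizations of the Virasoro algebra (see \cite{No}).
Desmet and Olyslager (\cite{DO}) studied the eigenspaces and fusion law of an Ising vector when $V_1\ne0$.
For Ising vectors, their work contains Lemma \ref{Lone} and essentially the tangent space computation in Theorem \ref{Tfin}.
The last step of the proof of Theorem \ref{TPlus} is a classical Cayley transform, used as in the triality of \cite{FLM}.

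\section{Preliminaries}

\subsection{Lattice VOAs and their automorphisms}
We follow \cite{FLM}.
Lattices are positive-definite.
Let $L$ be an even lattice, and put $H=\C\otimes_\Z L$, $|x|^2=\la x,x\ra$ and $L(k)=\{\al\in L\mid |\al|^2=k\}$.
The elements of $L(2)$ are the roots, and their reflections generate the Weyl group $W(L)$.
We have $V_L=M_H(1)\otimes\C\{L\}$ with $e^\al e^\be=\varepsilon(\al,\be)e^{\al+\be}$, where $\varepsilon$ is bimultiplicative, $\pm1$-valued, and $\varepsilon(\al,\al)=(-1)^{|\al|^2/2}$.
The irreducible $V_L$-modules are the $V_{x+L}$, $x\in L^*$.
We identify $h\in H$ with $h(-1)\1$.
Then $(V_L)_1$ is a reductive Lie algebra with Cartan subalgebra $H$ and root system $L(2)$.

A sublattice $U$ gives a subVOA $V_U$ with conformal vector $\omega_U$.
We put $H_U=\C\otimes_\Z U$, and call $U$ primitive if $L\cap H_U=U$.
For a symmetric operator $A$ on $H$, put $\omega_A=\frac12\sum_i(Ah_i)(-1)h_i(-1)\1$, where $\{h_i\}$ is an orthonormal basis.
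For $\al\in L(4)$ and $y\in L^*$ we have
\begin{gather*}
(\omega_A)_{(1)}\omega_A=2\omega_{A^2},\quad (\omega_A)_{(3)}\omega_A=\tfrac12\tr(A^2)\1,\quad (\omega_A)_{(1)}e^y=\tfrac12\la Ay,y\ra e^y,\\
e^\al_{(3)}e^{-\al}=\1,\quad e^\al_{(2)}e^{-\al}=\al,\quad e^\al_{(1)}e^{-\al}=\tfrac12(\al(-1)^2+\al(-2))\1.
\end{gather*}
For $\be\in L$, the product $e^\be_{(n)}e^y$ is $e^\be e^y$ if $\la\be,y\ra=-n-1$, and $0$ if $\la\be,y\ra\ge-n$.

Let $\theta$ be the involution of $V_L$ with $\theta(h)=-h$ and $\theta(e^\al)=e^{-\al}$, and let $V_L^\pm$ be its eigenspaces.
The torus $T_L={\rm Hom}(L,\C^\times)=\{\exp(h_{(0)})\mid h\in H\}$ acts on $V_L$, and restriction $T_L\to T_U$ is onto for every sublattice $U$.

\begin{lemma}\label{Laut}{\rm (cf.\ \cite{DN})}
The map $f\mapsto\bar f=f|_H$ sends the stabilizer of $H$ in $\Aut(V_L)$ onto $\Aut(L)$, with kernel $T_L$.
It sends the stabilizer of $H$ in $\Inn(V_L)$ onto $W(L)$.
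Each such $f$ acts on $\C\{L\}$ as an algebra automorphism, with $f(e^\al)\in\C e^{\bar f(\al)}$.
\end{lemma}

Since $t\theta t^{-1}=t^2\theta$ for $t\in T_L$, any $f$ with $\bar f=-1$ is $T_L$-conjugate to $\theta$.

\subsection{Virasoro vectors and Miyamoto involutions}
For $m\ge1$ and $1\le s\le r\le m+1$, put
$$c_m=\frac{m(m+5)}{(m+2)(m+3)},\qquad h_{r,s}=\frac{((m+2)(r-s)+r)^2-1}{4(m+2)(m+3)}.$$
Every weak $L(c_m,0)$-module is a direct sum of modules $L(c_m,h_{r,s})$ (\cite{DMZ,Wa,DLM}).
The $h_{r,s}$ are $0,\frac12,\frac1{16}$ for $m=1$, and $0,\frac1{10},\frac35,\frac32,\frac3{80},\frac7{16}$ for $m=2$.

\begin{definition}
A weight $2$ element $e$ is a \textsl{simple Virasoro vector} of central charge $c_m$ if it generates a copy of $L(c_m,0)$ with conformal vector $e$.
For $m=1$ it is an \textsl{Ising vector}.
We write $\ell_n=e_{(n+1)}$, and $\partial$ for the translation operator of the ambient VOA.
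\end{definition}

\begin{lemma}\label{Lone}
Let $e\in V_L$ be a simple Virasoro vector.
Then $\ell_0$ is semisimple on $V_L$ and does not have the eigenvalue $1$.
Its eigenvalues on $(V_L)_1$ are among the $h_{r,s}$.
For $a\in(V_L)_1$,
$$\ell_1a=0,\qquad a_{(2)}e=0,\qquad a_{(1)}e=\ell_0a,\qquad a_{(0)}e=\partial\ell_0a-\ell_{-1}a.$$
If $\ell_0a=0$, then $a_{(0)}e=0$.
\end{lemma}
\begin{proof}
If $h_{r,s}=1$, then $(m+2)(r-s)+r=2m+5$.
Reduction modulo $m+2$ gives $r=s=1$, which is absurd.
As $L(c_m,0)_1=0$, the first claim follows.
If $\ell_0a=\lambda a$, then $\ell_0$ acts on $\ell_1a\in\C\1$ by $\lambda-1\ne0$, so $\ell_1a=0$.
Hence $(V_L)_1$ is spanned by lowest weight vectors, and the formulas follow from skew-symmetry.
Finally, $\ell_{-1}$ kills the lowest weight vector of $L(c_m,0)$.
\end{proof}

Let $m\le2$ and let $M$ be a $V_L$-module.
Define $\tau_e$ on $M$ to be $-1$ on the isotypic components of lowest weight $\frac1{16},\frac3{80},\frac7{16}$, and $1$ on the others.
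On the fixed space $M^{\tau_e}$, define $\sigma_e$ to be $-1$ on the components of lowest weight $\frac12,\frac1{10},\frac32$, and $1$ on the others.
The fusion rules of $L(c_m,0)$ (\cite{Wa}) respect these signs.
Hence, as in \cite{Mi} (see also \cite{HLY}), every intertwining operator $\mathcal Y$ among $V_L$-modules satisfies
\begin{equation}
\tau_e\mathcal Y(u,z)v=\mathcal Y(\tau_eu,z)\tau_ev,\label{Efus}
\end{equation}
and the same holds for $\sigma_e$ if $u$ and $v$ are fixed by $\tau_e$.
In particular, $\tau_e\in\Aut(V_L)$ and $\sigma_e\in\Aut(V_L^{\tau_e})$.

Let $U\subset L$ be isomorphic to $\sqrt2R$, where $R$ is an irreducible root lattice with Coxeter number $k$.
Let $X(U)$ be the set of maps $\chi:U\to\C^\times$ with $\chi(\al+\be)=\varepsilon(\al,\be)\chi(\al)\chi(\be)$.
Since $\C\{U\}$ is commutative, $\chi$ can be prescribed freely on a basis.
Note that $\chi(-\al)=\chi(\al)^{-1}$.
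Put
\begin{equation}
e(U,\chi)=\frac1{k+2}\Big(2\omega_U+\sum_{\al\in U(4)}\chi(\al)e^\al\Big).\label{Estd}
\end{equation}
The torus $T_U$ permutes these vectors simply transitively, and $e(U,\chi)\in V_U^+$ if and only if $\chi$ is $\pm1$-valued.

\begin{lemma}\label{Lstd}{\rm (\cite{DMZ,DLMN,Gr})}
The vector $e(U,\chi)$ is an Ising vector for $R=A_1,E_8$, and a simple Virasoro vector of central charge $7/10$ for $R=E_7$.
For $R=A_2$ and $\al\in U(4)$,
\begin{equation}
\omega_U-e(U,\chi)-\omega_{\Z\al}+e(\Z\al,\chi)\label{EA2}
\end{equation}
is a simple Virasoro vector of central charge $7/10$.
\end{lemma}

\subsection{Involutions of reductive Lie algebras}
Let $\g$ be a complex reductive Lie algebra and $s$ an automorphism with $s^2=1$.
Write $\g^s$ and $\g^{-s}$ for the eigenspaces of $s$.
A subspace is \textsl{toral} if its elements commute and are ad-semisimple.
A \textsl{Cartan subspace} for $(\g,s)$ is a maximal toral subspace of $\g^{-s}$.

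\begin{lemma}\label{Llie}
\begin{enumerate}[{\rm (1)}]
\item The subalgebra $\g^s$ is reductive in $\g$. The centralizer in $\g$ of a Cartan subalgebra of $\g^s$ is a Cartan subalgebra of $\g$.
\item A Cartan subspace is its own centralizer in $\g^{-s}$. Any two are conjugate under the group generated by $\exp({\rm ad}\,\g^s)$.
\item If $t^2=1$ and $st=ts$, then each Cartan subspace $\mathfrak a_0$ for $(\g^t,s)$ equals $\mathfrak a\cap\g^t$ for some $t$-stable Cartan subspace $\mathfrak a$ for $(\g,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are classical; see \cite{KR} and \cite[Chapter 37]{TY}.
In (3), $\mathfrak a_0$ is toral in $\g$ by (1), so it lies in a Cartan subspace $\mathfrak a$.
For $x\in\mathfrak a$, the element $x+tx\in\g^t\cap\g^{-s}$ centralizes $\mathfrak a_0$.
By (2) it belongs to $\mathfrak a_0$, which gives both claims.
\end{proof}

\subsection{Some lattices}
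The following facts can be found in \cite{CS}.
The first is the optimality and uniqueness of the densest lattices in these ranks, and the second follows from Rogers' bound for the center density.

\begin{lemma}\label{Llat}
\begin{enumerate}[{\rm (1)}]
\item A lattice of minimum norm at least $4$ and rank $2,4,7,8$ has determinant at least $12,64,256,256$, respectively. Equality holds only for $\sqrt2A_2,\sqrt2D_4,\sqrt2E_7,\sqrt2E_8$.
\item A lattice of minimum norm at least $4$ and rank $16$ has determinant greater than $64$.
\item An even unimodular lattice of rank $24$ is the Leech lattice $\Lambda$, or its root system has rank $24$.
\item If $E\cong\sqrt2E_8$, then $E^*=\frac12E$, and each nonzero coset in $E^*/E$ has minimum norm $1$ or $2$. The norm modulo $2$ is a nondegenerate quadratic form on $E^*/E$, and $\Aut(E)$ induces its full orthogonal group.
\end{enumerate}
\end{lemma}

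For $D=\sqrt2D_4$, put
$$\Lambda_{12}=\{(x_1,x_2,x_3)\in(2D^*)^{\oplus3}\mid x_1+x_2+x_3\in D\}.$$
Each equation $x_i=0$ defines a sublattice isomorphic to $\sqrt2E_8$.

Next, let $\sqrt2E_8\cong E\subset\Lambda$ and $\al\in E(4)$.
The orthogonal complement $B$ of $E$ is the Barnes--Wall lattice.
Put $\Lambda_{17}=\Lambda\cap(\C\al\oplus H_B)$.
Its isometry class is well defined, since $\Aut(\Lambda)$ is transitive on the pairs $(E,\al)$ (cf.\ \cite{CS,LS}).
It is generated by $\Z\al\oplus B$ and a vector $\al/2+\mu$ with $\mu\in B^*$, $|\mu|^2=3$.
These two lattices are the laminated lattices $\Lambda_{12}^{\max}$ and $\Lambda_{17}$ of \cite[Chapter 6]{CS}.

\section{Classification of Ising vectors in $V_L$ and $V_L^+$}

We begin with the trace formula on which everything else rests.
Its hypothesis holds automatically if $L$ has no roots.

\begin{lemma}\label{Lkey}
Let $e\in V_L$ be a simple Virasoro vector of central charge $c$ with $\ell_0H\subset H$, and put $A=A_e=\ell_0|_H$.
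Then $A$ is symmetric and
$$e=\omega_A+\sum_{\al\in L(4)}d_\al e^\al\qquad(d_\al\in\C).$$
Let $U_e$ be the lattice generated by $S_e=\{\al\mid d_\al\ne0\}$.
Then $\tr A=c$, $H_{U_e}=\im A$ and $e\in V_{U_e}$.
\end{lemma}
\begin{proof}
Write
$$e=\omega_{A'}+b(-2)\1+\sum_{r\in L(2)}b_r(-1)e^r+\sum_{\al\in L(4)}d_\al e^\al$$
with $A'$ symmetric and $b,b_r\in H$.
For $h\in H$, Lemma \ref{Lone} gives $0=h_{(2)}e=2\la h,b\ra\1$ and $Ah=h_{(1)}e=A'h+\sum_r\la h,b_r\ra e^r$.
Hence $b=b_r=0$ and $A'=A$.

The $M_H(1)$-component of $e_{(1)}e=2e$ reads
\begin{equation}
2(A-A^2)=\sum_{\al\in L(4)}d_\al d_{-\al}\la\al,\cdot\,\ra\al.\label{Equad}
\end{equation}
Taking traces, we get $\tr A=\tr A^2+2\sum d_\al d_{-\al}$.
The right hand side equals $c$, because $e_{(3)}e=\frac c2\1$.

Since $1-A$ is invertible, (\ref{Equad}) shows $\im A\subset H_{U_e}$.
If $Ah=0$, then $h_{(0)}e=0$, so $h\perp S_e$.
Thus $H_{U_e}\subset(\ker A)^\perp=\im A$.
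It follows that $\omega_A$, and hence $e$, lies in $V_{U_e}$.
\end{proof}

Clearly $U_e$ is the smallest sublattice whose VOA contains $e$.

\begin{proposition}\label{Prank}
Let $e\in V_L$ be an Ising vector with $\ell_0H\subset H$, and put $U=U_e$.
Then one of the following holds:
\begin{enumerate}[{\rm (1)}]
\item $U\cong\sqrt2A_1$ and $e=e(U,\chi)$ for some $\chi\in X(U)$;
\item $U$ has rank $8$ and $A=1/16$ on $H_U$.
\end{enumerate}
In case {\rm (2)}, suppose that $U\subset M\subset L$, where $M$ has rank $8$ and no roots.
Then $M=U\cong\sqrt2E_8$ and $e=e(U,\chi)$ for some $\chi\in X(U)$.
\end{proposition}
\begin{proof}
The operator $A$ is semisimple, with eigenvalues in $\{0,\frac12,\frac1{16}\}$ and trace $\frac12$.
So either (2) holds, or $U$ has rank $1$ and $A=\frac12$ on $H_U$.
In the latter case $U=\Z\al$ with $\al\in L(4)$, and (\ref{Equad}) gives $d_\al d_{-\al}=\frac1{16}$.
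This is (1).

For the last assertion we work in $V_M$.
Since $\tau_e=-1$ on $H_M$, after conjugation by $T_M$ we may assume $\tau_e=\theta$.
Then $d_\al=d_{-\al}$, and $V_M^-$ is a sum of copies of $L(\frac12,\frac1{16})$.
Let $v\in(V_M^-)_2$.
As $\ell_1v\in H_M$, we have $\ell_1\ell_{-1}\ell_1v=\frac18\ell_1v$.
So $v-8\ell_{-1}\ell_1v$ is killed by $\ell_1$, and it is killed by $\ell_2$ since $(V_M^-)_0=0$.
Thus $\ell_0$ acts on it by $\frac1{16}$, while $\ell_0$ acts on $\ell_{-1}\ell_1v$ by $\frac{17}{16}$.
Therefore
\begin{equation}
\ell_0v=\tfrac1{16}v+8\ell_{-1}\ell_1v.\label{Eodd}
\end{equation}

Take $v=e^\al-e^{-\al}$ with $\al\in M(4)$.
Since $M$ has no roots, $|\la\al,\be\ra|\le2$ for $\be\in M(4)\setminus\{\pm\al\}$.
Using Lemma \ref{Lone} for the second equality, we find
$$\ell_1v=-2d_\al\al,\qquad \ell_{-1}\al=\tfrac1{16}\al(-2)\1-\sum_{\be\in M(4)}\la\al,\be\ra d_\be e^\be.$$
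The coefficient of $e^\be$ in (\ref{Eodd}) now gives
\begin{align*}
\tfrac18&=\tfrac1{16}+64d_\al^2&&\text{if }\be=\al,\\
0&=16d_\al d_\be&&\text{if }\la\al,\be\ra=1,\\
\varepsilon(\be-\al,\al)d_{\be-\al}&=32d_\al d_\be&&\text{if }\la\al,\be\ra=2.
\end{align*}
By the first equation, $d_\al=\pm\frac1{32}$ for every $\al\in M(4)$.
The trace of (\ref{Equad}) then gives $|M(4)|=240$.
By the second equation, all inner products in $M(4)$ are even.
So $U/\sqrt2$ is a root lattice of rank $8$ with $240$ roots, that is, $U\cong\sqrt2E_8$.
Since $U\subset M\subset U^*$, Lemma \ref{Llat} (4) shows $M=U$.

Choose $\chi\in X(U)$ with $\chi(\al)=32d_\al$ on a system of simple roots.
By the third equation and induction on the height, this equality holds for all positive roots, and hence also for their negatives.
Thus $e=e(U,\chi)$.
\end{proof}

Let $\mathcal U(L)$ be the set of primitive sublattices of $L$ isomorphic to $\sqrt2A_1$ or $\sqrt2E_8$.

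\begin{theorem}\label{TVL}
Let $L$ be an even lattice.
The assignment $U\mapsto e(U,\chi)$ induces a bijection from $\mathcal U(L)/W(L)$ to the set of $\Inn(V_L)$-classes of Ising vectors in $V_L$, and a bijection from $\mathcal U(L)/\Aut(L)$ to the set of $\Aut(V_L)$-classes.
\end{theorem}
\begin{proof}
Both maps are well defined by Lemma \ref{Laut}.
Let $e$ be an Ising vector, and let $\g(\lambda)$ be the $\lambda$-eigenspace of $\ell_0$ on $\g=(V_L)_1$.
Then $\g^{\tau_e}=\g(0)\oplus\g(\frac12)$, and $\g(0)$ is the fixed subalgebra of $\sigma_e$ in $\g^{\tau_e}$.
Choose a Cartan subalgebra $\mathfrak t_0$ of $\g(0)$.
Let $\mathfrak t_1$ be its centralizer in $\g^{\tau_e}$, and $\mathfrak t$ the centralizer of $\mathfrak t_1$ in $\g$.
By Lemma \ref{Llie} (1), $\mathfrak t$ is a Cartan subalgebra of $\g$; we call it \textsl{adapted} to $e$.
It is $\tau_e$-stable, and $\mathfrak t\cap\g^{\tau_e}=\mathfrak t_1$ is $\sigma_e$-stable.
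So $\mathfrak t$ is $\ell_0$-stable.
Any two choices of $\mathfrak t_0$, and hence of $\mathfrak t$, are conjugate under the group generated by the $\exp(a_{(0)})$, $a\in\g(0)$.
This group fixes $e$ by Lemma \ref{Lone}.

We prove surjectivity.
After conjugation by $\Inn(V_L)$, we may assume $\mathfrak t=H$, so Proposition \ref{Prank} applies.
In case (1), $U_e$ is primitive because $L$ is even.
In case (2), $\mathfrak t_1=\ker A$.
Put $M=L\cap\im A$.
If $r$ were a root of $M$, then $e^r$ would centralize $\mathfrak t_1$, contrary to $\mathfrak t=H$.
Hence $M\in\mathcal U(L)$ and $e=e(M,\chi)$.

For injectivity, we first show that $H$ is adapted to $e(U,\chi)$ if $U\in\mathcal U(L)$.
By Lemma \ref{Lone}, $H\cap\g(0)=H_U^\perp$.
No root of $L$ lies in $H_U$, so the centralizer of $H_U^\perp$ in $\g$ is $H$.
Thus $H_U^\perp$ is a Cartan subalgebra of $\g(0)$, and the resulting $\mathfrak t$ is $H$.
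Now let $f$ be an automorphism sending $e(U,\chi)$ to $e(U',\chi')$, where $U,U'\in\mathcal U(L)$.
Both $f(H)$ and $H$ are adapted to $e(U',\chi')$.
Composing $f$ with an inner automorphism which fixes this vector, we may assume $f(H)=H$.
Then $\bar f(U)=U'$, and $\bar f\in W(L)$ if $f$ is inner.
\end{proof}

For $V_L^+$ we may only conjugate by a smaller group, and a further argument is needed.

\begin{theorem}\label{TPlus}
Let $L$ be an even lattice.
Every Ising vector $e\in V_L^+$ is conjugate under $\Inn(V_L^+)$ to some $e(U,\chi)\in V_U^+$, where $U\subset L$ is isomorphic to $\sqrt2A_1$ or $\sqrt2E_8$.
\end{theorem}
\begin{proof}
We keep the notation above.
The generators $\exp(a_{(0)})$, $a\in\g^\theta$, of $\Inn(V_L^+)$ act on $V_L$ and commute with $\theta$.
Also $\theta$ commutes with $\tau_e$ and $\sigma_e$.

\textsl{Step 1.}
Start from a Cartan subspace for $(\g(0),\theta)$ and apply Lemma \ref{Llie} (3) twice.
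We obtain a $\sigma_e$-stable Cartan subspace $\mathfrak a_1$ for $(\g^{\tau_e},\theta)$, and a $\tau_e$-stable Cartan subspace $\mathfrak a$ for $(\g,\theta)$ with $\mathfrak a\cap\g^{\tau_e}=\mathfrak a_1$.
Then $\mathfrak a$ is $\ell_0$-stable.
Since $H$ is also a Cartan subspace for $(\g,\theta)$, we may assume $\mathfrak a=H$ by Lemma \ref{Llie} (2).
By Proposition \ref{Prank}, we are done unless $M=L\cap\im A$ has rank $8$ and contains a root.

Assume this, and put $\mathfrak m=(V_M)_1$.
As $e\in V_M$, both $\theta$ and $\tau_e$ preserve $\mathfrak m$.
The algebra $\mathfrak m$ centralizes $\mathfrak a_1=H_M^\perp$ and meets it in $0$.
So $\mathfrak m^{-\theta}\cap\g^{\tau_e}=0$ by Lemma \ref{Llie} (2), that is, $\mathfrak m^{-\theta}\subset\mathfrak m^{-\tau_e}$.
Both involutions act as $-1$ on $H_M$ and exchange opposite root spaces, so both subspaces have dimension $8+|M(2)|/2$.
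Hence
\begin{equation}
\mathfrak m^{-\theta}=\mathfrak m^{-\tau_e}.\label{Esame}
\end{equation}

\textsl{Step 2.}
The lattice $M$ has no primitive sublattice isomorphic to $\sqrt2E_8$.
By Theorem \ref{TVL}, $e=f(e')$ for some $f\in\Inn(V_M)$ and
$$e'=\tfrac1{16}\al(-1)^2\1+\tfrac14(e^\al+e^{-\al}),\qquad \al\in M(4).$$
The involution $\tau'=\tau_{e'}$ fixes $H_M$ and multiplies $e^\be$ by $(-1)^{\la\al,\be\ra}$ (\cite[Proposition 3.2]{LS}).
Let $\{r_1,\dots,r_k\}$ be a maximal set of mutually orthogonal roots of $M$ with $\la\al,r_i\ra$ odd.
Let $\mathfrak b\subset\mathfrak m^{-\tau'}$ be the span of the $x_i=e^{r_i}+e^{-r_i}$.

We claim that $k=8$.
The subalgebras $\mathfrak s_i=\C r_i+\C e^{r_i}+\C e^{-r_i}\cong\mathfrak{sl}_2$ commute with each other, and $\C x_i$ is conjugate to $\C r_i$ by an inner automorphism of $\mathfrak s_i$.
The centralizer of $\sum\C r_i$ in $\mathfrak m$ is $\sum\C r_i\oplus\mathfrak z$, where $\mathfrak z$ is spanned by the $h\in H_M$ and the root vectors $e^r$ with $h$ and $r$ orthogonal to all $r_i$.
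Since $\mathfrak z$ commutes with every $\mathfrak s_i$, it follows that $\mathfrak b$ is toral with centralizer $\mathfrak b\oplus\mathfrak z$.
By maximality, $\mathfrak z\subset\mathfrak m^{\tau'}$.
So $\mathfrak b$ is a Cartan subspace for $(\mathfrak m,\tau')$.
As $f^{-1}(H_M)$ is another one, $k=8$.

Changing signs, we may assume $\la\al,r_i\ra=1$ for all $i$, so that $\al=\frac12\sum r_i$.
The only roots of $N=\Z\al+\sum\Z r_i$ are the $\pm r_i$.
Therefore $e'\in V_N^+$ and $(V_N^+)_1=\mathfrak b$.

\textsl{Step 3.}
By (\ref{Esame}), $f(\mathfrak b)$ is a Cartan subspace for $(\mathfrak m,\theta)$.
So $pf(\mathfrak b)=H_M$ for some product $p$ of automorphisms $\exp(a_{(0)})$, $a\in\mathfrak m^\theta$.
Replace $e$ by $p(e)$.
Then $e$ lies in the subVOA $Z=pf(V_N^+)$ of $V_M$.
We have $Z_1=H_M$, and $\ell_0$ acts on it by $\frac1{16}$.
Apply Lemma \ref{Lkey} in $V_M$.
Since $Z$ is stable under $h_{(0)}$ for $h\in H_M$, it contains $e^\be$ for all $\be\in S_e$.
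Moreover $S_e=-S_e$ because $\theta(e)=e$, so $Z$ contains $e^\be$ for all $\be\in U_e$.
As $Z_1=H_M$, the rank $8$ lattice $U_e$ has no roots.
Proposition \ref{Prank} completes the proof.
\end{proof}

Conjugation cannot be omitted in Theorem \ref{TPlus}.
Indeed, if $\al\in L(4)$ and $r\in L(2)$ satisfy $\la\al,r\ra=1$, then $(e^r+e^{-r})_{(0)}e(\Z\al,\chi)\ne0$.
So $V_L^+$ has infinitely many Ising vectors, while only finitely many have the form (\ref{Estd}).

The counting formula of \cite{Sh12} is the case $f=\theta$ of the next result.

\begin{corollary}\label{Ccount}
Let $L$ be an even lattice without roots.
The Ising vectors of $V_L$ are exactly the $e(U,\chi)$ with $U\in\mathcal U(L)$ and $\chi\in X(U)$.
If $f\in\Aut(V_L)$ and $\bar f$ fixes no nonzero vector, then the number of Ising vectors in the fixed subVOA $V_L^f$ is
$$\sum_{U\in\mathcal U(L),\ \bar f(U)=U}\det(1-\bar f|_U).$$
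\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{TVL}, as $\Inn(V_L)=T_L$.
If $f$ fixes $e(U,\chi)$, then $\bar f(U)=U$.
For such a $U$, fix $e_0=e(U,\chi_0)$ and write $f(e_0)=t_0e_0$ with $t_0\in T_U$.
For $t\in T_U$, the vector $te_0$ is fixed by $f$ if and only if $t\circ(1-\bar f^{-1})=t_0$.
This equation has $|U/(1-\bar f^{-1})U|=\det(1-\bar f|_U)$ solutions.
\end{proof}

\section{Virasoro vectors of other central charges}

In this section $L$ has no roots, so Lemma \ref{Lkey} applies to every simple Virasoro vector.

\begin{theorem}\label{Tfin}
Let $e\in V_L$ be a simple Virasoro vector of central charge $c_m$.
Then $\rank U_e\le 4m(m+5)/3$.
For fixed $m$, as $L$ and $e$ vary, the pairs $(V_{U_e},e)$ fall into finitely many isomorphism classes.
\end{theorem}
\begin{proof}
Each nonzero $h_{r,s}$ is at least $3/(4(m+2)(m+3))$, so the bound follows from $\tr A=c_m$.
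The lattice $U=U_e$ lies between $U'$ and $U'^*$, where $U'$ is spanned by a maximal linearly independent subset of $S_e$.
The Gram matrix of this subset has entries in $[-4,4]$.
So there are finitely many possibilities for $U$.

Fix $U$, and consider the affine variety $Y=\{u\in(V_U)_2\mid u_{(1)}u=2u\}$.
A tangent vector $v$ at $e$ satisfies $e_{(1)}v+v_{(1)}e=2v$.
By skew-symmetry this means $2(\ell_0-1)v=\partial\ell_1v$.
By Lemma \ref{Lone}, $v$ is determined by $\ell_1v\in H_U$, so $Y$ has dimension at most $\rank U$ at $e$.
The stabilizer of $e$ in $T_U$ is trivial, since $S_e$ generates $U$.
Hence $T_Ue$ is open and dense in an irreducible component of $Y$.
There are only finitely many such orbits.
\end{proof}

Now let $e$ have central charge $7/10$.
We may take $L=U=U_e$, so that $A$ is invertible.
If $a,b,c,d$ are the multiplicities of its eigenvalues $\frac1{10},\frac35,\frac3{80},\frac7{16}$, then $8a+48b+3c+35d=56$.
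There are five solutions:
$$\begin{array}{c|ccccc}
\text{type}&\text{I}&\text{II}&\text{III}&\text{IV}&\text{V}\\ \hline
(a,b,c,d)&(1,1,0,0)&(7,0,0,0)&(0,0,7,1)&(4,0,8,0)&(1,0,16,0)
\end{array}$$
Put $g=\bar\tau_e$, and let $H^\pm$ be its eigenspaces, of dimensions $a+b$ and $c+d$.
Write $x=x_++x_-$ accordingly.
Put $U^\pm=U\cap H^\pm$ and $P=\{u_+\mid u\in U\}$.
Note that $x\mapsto x_\pm$ maps $U^*$ onto $(U^\pm)^*$.

\begin{lemma}\label{Ldual}
We have $2(U^-)^*\subset U^-$.
In types {\rm IV} and {\rm V}, we also have $2(U^+)^*\subset P\subset\frac12U^+$.
\end{lemma}
\begin{proof}
Let $x\in U^*$.
By (\ref{Efus}), $\tau_e$ maps vectors of $H$-weight $x$ in $V_{x+U}$ to vectors of $H$-weight $gx$ in the same module.
So $2x_-=x-gx\in U^-$.

In types IV and V, the subspace of $V_{x+U}$ of $H^+$-weight $x_+$ is $\tau_e$-stable.
It has a nonzero $\tau_e$-fixed vector, because $h(-1)$ is injective and anticommutes with $\tau_e$ for $0\ne h\in H^-$.
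As $\sigma_e=-1$ on $H^+$, the image of this vector under $\sigma_e$ has $H^+$-weight $-x_+$.
Hence $2x_+\in P$.
Finally, $2P=(1+g)U\subset U^+$.
\end{proof}

In type V, the lemma forces $U^+=\Z\al$ with $|\al|^2=4$, and $P=\frac12\Z\al$.
Put $B=U^-$.
Then $U$ is generated by $\Z\al\oplus B$ and a vector $\al/2+\mu$, where $\mu\in B^*$ has odd norm.

\begin{lemma}\label{Lmin}
In type {\rm V}, the minimum norm of $B^*$ is at least $2$.
\end{lemma}
\begin{proof}
Let $C\in U^*/U$ be a coset whose shortest vectors $y$ all have $y_-\ne0$.
They fall into pairs $\{y,gy\}$, and the $e^y$ form a basis of the top level $\Omega$ of $V_C$.
The eigenvalues of $\ell_0$ lie in $\{0,\frac1{10},\frac35,\frac32\}$ on the $\tau_e$-even part of $\Omega$, and in $\{\frac3{80},\frac3{80}+\frac25\}$ on the odd part.

The diagonal block of $\ell_0$ on $\C e^y\oplus\C e^{gy}$ commutes with $\tau_e$.
Both of its diagonal entries are $\frac12\la Ay,y\ra$.
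Its other two entries have product $d_\be d_{-\be}$, where $\be=2y_-$ and $d_\be=0$ if $|\be|^2\ne4$.
Computing the trace of $\ell_0-\frac3{80}$ on the odd part, we obtain
\begin{equation}
\sum_{\{y,gy\}}\Big(\frac{|y_+|^2}{20}+\frac{3(|y_-|^2-2)}{160}+\delta_y\Big)\in\frac25\Z,\qquad \delta_y^2=d_{2y_-}d_{-2y_-}.\label{Etop}
\end{equation}
If there is only one pair, then $\Omega$ has one even and one odd eigenvalue, so
\begin{equation}
\la Ay,y\ra=\tfrac3{80}\quad\text{or}\quad\la Ay,y\ra\ge\tfrac{11}{80}.\label{Eone}
\end{equation}

Suppose that $x\in B^*$ and $0<|x|^2<2$.
Since $2x\in B$, we have $|x|^2\in\{1,\frac32\}$.
Nonzero vectors of $B$ have norm at least $4$, and vectors of $\mu+B$ have norm at least $3$.
The parallelogram law for $z\pm x$ therefore gives
\begin{equation}
\begin{aligned}
|z|^2&\ge4-|x|^2&&\text{for }z\in(x+B)\setminus\{\pm x\},\\
|z|^2&\ge3-|x|^2&&\text{for }z\in x+\mu+B.
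\end{aligned}\label{Epar}
\end{equation}
We use (\ref{Epar}) to find the shortest vectors of the cosets below.

Assume $\la x,\mu\ra\in\Z$, so that $x$ and $\al/2+x$ lie in $U^*$.
The shortest vectors of $x+U$ are $\pm x$.
By (\ref{Eone}), $|x|^2=1$, and the two eigenvalues are $0$ and $\frac3{80}$.
Hence $d_{2x}d_{-2x}=(\frac3{160})^2$.
The shortest vectors of $\al/2+x+U$ are the four vectors $\pm\al/2\pm x$, and possibly some vectors of norm $2$ in $H^-$.
The former give two terms of (\ref{Etop}), each equal to $\frac5{160}\pm\frac3{160}$, and the latter contribute $0$.
The sum lies strictly between $0$ and $\frac25$, a contradiction.

Thus $\la x,\mu\ra\in\frac12+\Z$, and $\al/4+x\in U^*$.
If $|x|^2=1$, the shortest vectors of its coset are $y=\al/4\pm x$.
Then $\la Ay,y\ra=\frac5{80}$, contrary to (\ref{Eone}).
If $|x|^2=\frac32$, they are $\al/4\pm x$ and the $-\al/4+z$ with $z\in x+\mu+B$ of norm $\frac32$.
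There is at most one pair $\pm z$, by the first line of (\ref{Epar}) with $z$ in place of $x$.
Each pair contributes $\frac1{320}$ to (\ref{Etop}), again a contradiction.
\end{proof}

\begin{proposition}\label{Pex}
Each of the types {\rm I--V} occurs.
\end{proposition}
\begin{proof}
Types I and II are given by Lemma \ref{Lstd}.

For types III and IV we use the $2A$-algebra (\cite{Mi,Sa,HLY}).
If two Ising vectors $f,f'$ in the positive-definite real form of $V_L^+$ satisfy $f_{(3)}f'=\frac1{32}\1$, then they generate a third Ising vector $f''$, and $e=\frac45(f'+f'')-\frac15f$ is a simple Virasoro vector of central charge $7/10$.
We apply this to two pairs, with $\pm1$-valued $\chi,\chi'$:
\begin{itemize}
\item $L=\sqrt2E_8$, $f=e(L,\chi)$ and $f'=e(\Z\al,\chi)$ with $\al\in L(4)$. The product is $\frac1{64}+\frac2{128}=\frac1{32}$.
\item $L=\Lambda_{12}$, $f=e(E,\chi)$ and $f'=e(E',\chi')$, where $E,E'$ are defined by $x_1=0$, $x_2=0$, and $\chi=\chi'$ on $E\cap E'\cong\sqrt2D_4$. The product is $\frac4{512}+\frac{24}{1024}=\frac1{32}$.
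\end{itemize}
By Corollary \ref{Ccount}, $A_e=\frac45(A_{f'}+A_{f''})-\frac15A_f$ is real and symmetric, so it is positive semidefinite by Lemma \ref{Lone}.
In both cases $\im A_f\cap\ker A_{f'}$ has dimension greater than $1$, so $A_{f''}$ cannot have rank $1$.
Thus $16A_{f''}$ is an orthogonal projection of rank $8$.
In the first case $A_e=\frac3{80}+\frac45A_{f'}$, which is of type III.
In the second, all eigenvalues of $A_e$ are at most $\frac1{10}$, and the $\frac1{10}$-eigenspace lies in the $4$-dimensional space $\ker A_f$.
As $\rank L=12$, the type is IV.

For type V, let $L=\Lambda_{17}$, with $\al,\mu,B$ as in Section 1.4.
The vectors $\al/2\pm\mu$ span a copy of $\sqrt2A_2$ containing $\al$.
Let $e_0$ be the corresponding vector (\ref{EA2}).
Then $A_{e_0}\al=\frac1{10}\al$, $A_{e_0}\mu=\frac35\mu$, and $S_{e_0}$ consists of all six vectors of norm $4$ in this sublattice.

Let $g$ be the isometry of $L$ which is $1$ on $\al$ and $-1$ on $B$.
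Any lift of $g$ maps $e_0$ into $T_Le_0$, so some lift $\hat g$ fixes $e_0$.
Then $\hat g$ is trivial on $V_{\Z\al}$.
Conjugating $e_0$ and $\hat g$ by $T_L$, we may assume $\hat g=\theta$ on $V_B$.
Now $\hat g^2\in T_L$ is trivial on $B$ and on $S_{e_0}$, so $\hat g^2=1$.
Hence $e_0$ lies in the simple current extension
$$V_L^{\hat g}=(V_{\Z\al}\otimes V_B^+)\oplus(V_{\al/2+\Z\al}\otimes X),$$
where $X$ is one of the two irreducible $V_B^+$-submodules of $V_{\mu+B}$.

By \cite[Theorems 3.20 and 4.8]{Sh04}, the irreducible $V_B^+$-modules form a $10$-dimensional nondegenerate quadratic space over $\mathbb F_2$, on which $\Aut(V_B^+)$ induces $\Omega_{10}^+(2)$.
The singular vectors are the modules with integral weights, and the modules of twisted type are those not orthogonal to $s=[V_B^-]$.
The vector $v=[X]$ is nonsingular and orthogonal to $s$.
Take $w\in v^\perp\setminus s^\perp$, and let $s'$ be the singular one of $w$ and $w+v$.
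By Witt's theorem some isometry fixes $v$ and sends $s$ to $s'$.
Multiplying by the transvection in $v$ if necessary, we may take it in $\Omega_{10}^+(2)$.
So there is $\phi\in\Aut(V_B^+)$ such that $X\circ\phi\cong X$ and $V_B^-\circ\phi$ is of twisted type, with lowest weight $1$.

An automorphism which preserves the class of the simple current lifts to the extension (\cite{Sh04,Sh07}).
Thus ${\rm id}\otimes\phi$ extends to $V_L^{\hat g}$; let $e$ be the image of $e_0$.
Its component in $V_{\Z\al}\otimes V_B^+$ has the form $u\otimes\1+\1\otimes\frac1{10}\phi(\mu(-1)^2\1)$, and only this component contributes to $A_e$.
On the top level of the twisted module, $(\mu(-1)^2\1)_{(1)}$ acts by $|\mu|^2/8=\frac38$.
Therefore $A_e=\frac3{80}$ on $(V_B^-)_1=H_B$, and $e$ is of type V.
\end{proof}

\begin{theorem}\label{T710}
Let $L$ be an even lattice without roots and $e\in V_L$ a simple Virasoro vector of central charge $7/10$.
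Then $U_e$ is isomorphic to $\sqrt2A_2$, $\sqrt2E_7$, $\sqrt2E_8$, $\Lambda_{12}$ or $\Lambda_{17}$, according as $e$ is of type {\rm I, II, III, IV} or {\rm V}.
All five lattices occur.
\end{theorem}
\begin{proof}
By Proposition \ref{Pex}, it remains to identify $U=U_e$.

\textsl{Type I.}
Suppose that no two vectors of $U(4)$ have inner product $-2$.
Then the coefficient of $e^\al$ in $e_{(1)}e=2e$ gives $\la A\al,\al\ra=2$ for $\al\in S_e$.
By (\ref{Equad}), $(A-A^2)(2A-1)$ has trace $0$.
But this trace is $\frac6{125}-\frac9{125}$.
So $U$ contains $\sqrt2A_2$, and equality follows from Lemma \ref{Llat} (1).

\textsl{Type II.}
Here $\tau_e\in T_U$ fixes $e$, so it is trivial on $V_U$.
Hence it acts on each $V_{x+U}$ by a sign.
By (\ref{Efus}), these signs form a character of $U^*/U$.
If the sign is $1$, then $\sigma_e$ acts on $V_{x+U}$ and negates the $H$-weights, so $2x\in U$.
Thus $\det U\le2\cdot2^7$, and $U\cong\sqrt2E_7$ by Lemma \ref{Llat} (1).

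\textsl{Types III and IV.}
The lattice $U^-$ has rank $8$, and $\det U^-\le2^8$ by Lemma \ref{Ldual}.
So $U^-\cong\sqrt2E_8$, which settles type III.
In type IV, any $u\in U$ can be changed modulo $U^-$ so that $|u_-|^2\le2$.
Hence $P$ has minimum norm at least $2$.
Lemmas \ref{Llat} (1) and \ref{Ldual} give
$$4\le\det P\le\det\big(2(U^+)^*\big)=2^8/\det U^+\le4.$$
So $U^+\cong\sqrt2D_4$ and $P=2(U^+)^*\cong D_4$.
The lattice $U$ is determined by its glue map $P/U^+\hookrightarrow(U^-)^*/U^-$, whose image is totally singular because $P$ is even.
By Witt's theorem and Lemma \ref{Llat} (4), this map is unique up to $\Aut(U^-)$.
Since $\Lambda_{12}$ is glued in this way, $U\cong\Lambda_{12}$.

\textsl{Type V.}
By Lemma \ref{Ldual}, $B^*/B\cong(\Z/2\Z)^j$ for some $j$.
The alternating form on $B/2B$ has radical $2B^*/2B$, so $j$ is even.
By Lemma \ref{Lmin}, we may apply Lemma \ref{Llat} (2) to both $B$ and $\sqrt2B^*$.
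This gives $7\le j\le9$, so $j=8$.

The discriminant form of an even $2$-elementary lattice is determined by its order, the signature modulo $8$, and whether all dual vectors have integral norm (\cite[Section 3.6]{Ni}).
Hence the negative of the discriminant form of $B$ is that of $E$, where $E=\sqrt2E_8$ or $A_1^{\oplus8}$.
Gluing gives an even unimodular lattice $\Gamma\supset B\oplus E$ in which $B$ and $E$ are primitive.
By Lemma \ref{Lmin}, a root of $\Gamma$ with nonzero component in $B^*$ would lie in $B$.
So all roots of $\Gamma$ lie in $E$.
By Lemma \ref{Llat} (3), $\Gamma\cong\Lambda$ and $E=\sqrt2E_8$.
As $|\mu|^2$ is odd, $\mu+B$ is glued to a coset $\al'/2+E$ with $\al'\in E(4)$.
Therefore $U\cong\Gamma\cap(\C\al'\oplus H_B)\cong\Lambda_{17}$.
\end{proof}

\end{document}
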